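\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{assumption}[equation]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Bbold}{\mathbf{B}}
\newcommand{\Cbold}{\mathbf{C}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Bending energy in large genus]{On the Willmore Problem in Large Genus:\\ Sharp Bounds for Rings of Handles in any Codimension}
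\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a M\"obius normalization, oriented surfaces in $\Sph^n$ with genus $g\to\infty$ and bending energy $\Wcal<8\pi$ subconverge either to a pair of oriented great spheres or to four hemispheres with a common boundary. In the second case we prove that $\Wcal\geq 8\pi-(4\pi\Scal+o(1))/g$, where $\Scal\leq\log 2$ is an explicit entropy of the angles between the hemispheres, and that the bound is sharp for all angles. The Lawson surfaces are thus asymptotically optimal among such surfaces in every codimension. We also find the large genus asymptotics for a M\"obius invariant Canham problem in $\Sph^3$. The handles are counted by applying the Poincar\'e--Lelong formula on the product of a minimal surface with itself.
\end{abstract}
\maketitle

\section{Introduction}

The bending energy of a closed surface $\Sigma\subset\Sph^n$ with mean curvature vector $H$ is
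\[
\Wcal(\Sigma):=|\Sigma|+\frac14\int_\Sigma|H|^2\,d\sigma .
\]
It has an orientable minimizer of every genus $g$ \cite{Simon,BK}, and in $\R^3$ one may also prescribe the isoperimetric ratio, as in Canham's model for vesicles \cite{MS,KM}. All of these minimizers have energy below $8\pi$, but the margin disappears as $g\to\infty$ \cite{KLS}. This raises the following question:
\begin{center}
\emph{How far below $8\pi$ can the bending energy of a surface be,\\ given its genus and its overall shape?}
\end{center}

\noindent
Kusner's conjecture \cite{Kusner}, stated for all $n$ in \cite[Conjecture 1.1]{KW}, is that the least energy $\beta^n_g$ in genus $g$ is the area of the Lawson surface $\xi_{g,1}\subset\Sph^3$. By \cite{HHT},
\begin{equation}\label{Elawson}
|\xi_{g,1}|=8\pi-\frac{4\pi\log 2}{g+1}+O(g^{-3}).
\end{equation}
The conjecture is known for $g=1$ \cite{MN,NW}, and Heller--Heller \cite{HH} recently proved it for $n=3$ and large $g$. For $n\geq4$, Kusner--Wang \cite{KW} showed that $\xi_{g,1}$ is a local minimizer.

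To speak of a shape we must fix a position. Following \cite{HH}, call $\Sigma$ \emph{centered} if $\int_\Sigma X|A^\circ|^2d\sigma=0$, where $X$ is the position vector and $A^\circ$ is the trace-free second fundamental form. Any surface of positive genus has a centered M\"obius image, unique up to isometry \cite{DE}.

Regard $\Sph^n$ as a subset of $\C\times\R^{n-1}$. Four unit vectors $v_j\in\R^{n-1}$ with $\sum v_j=0$ determine a \emph{book}, the union of the hemispherical \emph{pages}
\[
\{(\sqrt{1-s^2}\,e^{it},\,sv_j):0\leq s\leq1\},\qquad j=1,\dots,4,
\]
oriented by $(-1)^jdt\wedge ds$. Their common boundary is the \emph{binding}, and isometric images are also called books. We set
\[
a:=\tfrac14|v_1+v_2|^2,\qquad b:=\tfrac14|v_1+v_4|^2,\qquad
\Scal(a,b):=(a+b)\log(a+b)-a\log a-b\log b .
\]
Then $a+b\leq1$. A book is \emph{irreducible} if $a,b>0$, which means that it is not a sum of two oriented great spheres. An irreducible book lies in a great $\Sph^3$ exactly when $a+b=1$.

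\begin{theorem}\label{TMain}
Let $n\geq3$, and let $\Sigma_k\subset\Sph^n$ be closed, connected, oriented, centered surfaces with genus $g_k\to\infty$ and $\Wcal(\Sigma_k)<8\pi$. A subsequence converges as oriented varifolds either to a sum of two oriented great spheres or to an irreducible book. If $\Sigma_k$ converges to an irreducible book, then
\begin{equation}\label{EMain}
\limsup_{k\to\infty}\,g_k\big(8\pi-\Wcal(\Sigma_k)\big)\leq4\pi\Scal(a,b).
\end{equation}
Every irreducible book is the limit of such surfaces $\Sigma_g$, one of each large genus, with $g(8\pi-\Wcal(\Sigma_g))\to4\pi\Scal(a,b)$.
\end{theorem}

The surfaces need not be symmetric or satisfy any equation, so the theorem applies to constrained problems. In $\Sph^3$, a volume constraint rules out the first alternative.

\begin{corollary}\label{CVol}
Fix $\theta\in(0,\pi)$. The infimum of $\Wcal$ among centered, embedded genus $g$ surfaces which enclose the fraction $\theta/\pi$ of the volume of $\Sph^3$ is
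\[
8\pi-\frac{4\pi}{g}\,\Scal\big(\cos^2\tfrac\theta2,\sin^2\tfrac\theta2\big)+o(1/g).
\]
\end{corollary}

\begin{corollary}\label{CLawson}
Let $n\geq 3$, and let $\Sigma_k\subset\Sph^n$ be centered orientable minimizers of genus $g_k\to\infty$. Unless a subsequence converges to a sum of two oriented great spheres,
\[
\beta^n_{g_k}=|\xi_{g_k,1}|+o(1/g_k),
\]
and, up to isometries, $\Sigma_k$ converges as a varifold to two orthogonal great spheres in a great $\Sph^3$.
\end{corollary}

This falls short of Kusner's conjecture in higher codimension in two ways: we do not exclude the first alternative, and we do not prove uniqueness. For unconstrained minimizers in $\Sph^3$ both are done in \cite{HH}, which is the closest earlier work. What is new here is that the codimension, the angles and the surfaces are arbitrary.

\subsection*{Outline of the method}
Near a book, the handles gather along the binding and lower the area at a rate $\epsilon^2\psi^2$ per unit length, which we call the \emph{line tension}. Varying it costs mean curvature, and we show that $8\pi-\Wcal$ is asymptotically at most $\epsilon^2\int(\psi^2-4\psi'^2)$. The same quadratic form appears in the flux analysis of \cite{HH}. On the pages we use a blow-up in the manner of Simon \cite{SimonCyl}, which leads to the operator $\Delta(\Delta+2)$ used in \cite{KM}.

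We must then count the handles. In \cite{HH} this rests on Bi's classification \cite{Bi} of minimal surfaces in $\R^3$ with density two at infinity. That proof uses Alexandrov reflection, which is unavailable in higher codimension. We use no classification. For a conformal minimal immersion $X$, the equation $X_z(y)\cdot X_z(y')=0$ defines a complex curve of pairs $(y,y')$, and along it $X(y)-X(y')$ is again conformal and harmonic. (In $\R^3$ this is the subtraction of minimal surfaces with a common Gauss map; cf.\ \cite{RT}.) Hence $\log|X(y)-X(y')|$ is subharmonic on that curve. The Poincar\'e--Lelong formula converts this into the sharp bound $\Scal/(\pi\epsilon^2\psi^2)$ for the genus per unit length. A Sobolev inequality on the circle completes the proof.

\subsection*{Outline of the paper}
Section \ref{Snot} fixes notation and recalls standard facts. Section \ref{Sbook} estimates the distance to a book at all scales down to that of the handles, and Section \ref{Stension} constructs the line tension. The handles are counted in Section \ref{Stower}. Section \ref{Sproof} proves the results above, using comparison surfaces built in Appendix \ref{Scomp}.

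\section{Notation and conventions}\label{Snot}

We write $X=(z,x)\in\C\times\R^{n-1}$ and $t=\arg z$, and use $(t,x)$ as coordinates near the binding. The symbols $\nabla$ and $\Delta$ refer to the surface, $D$ is the ambient gradient, and $\perp$ denotes the normal part. Thus $\Delta X=H-2X$. We set $\Lcal=\Delta+2$. The Gauss equation gives
\begin{equation}\label{Egauss}
|A^\circ|^2=\tfrac12|H|^2+2-2K,\qquad\int_\Sigma|A^\circ|^2=2\Wcal+8\pi(g-1).
\end{equation}
Surfaces with $\Wcal<8\pi$ are embedded \cite{LY} and have uniformly bounded area ratios \cite{Simon}. We pass to subsequences freely. Constants may depend on $n$ and on the limiting book.

\begin{notation}
Let $Y\subset\R^{n-1}$ be the union of the rays through the $v_j$, and call $\Cbold=\R\times Y$, oriented as above, a \emph{flat book}. Set $x^{(j)}=x-(v_j\cdot x)v_j$. The \emph{tilt} of a surface is $\vartheta=|\nabla x^{(j)}|$, where $j$ labels the nearest ray. The numbers $q_{ij}=v_i\cdot v_j-(-1)^{i+j}$ satisfy
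\begin{equation}\label{Eq}
q_{jj}=0,\qquad q_{12}=q_{34}=2a,\qquad q_{14}=q_{23}=2b,\qquad q_{13}=q_{24}=-2(a+b).
\end{equation}
For an irreducible book the $v_j$ are distinct, and $p\mapsto(p^{(1)},\dots,p^{(4)})$ is an isomorphism from $\R^{n-1}$ onto a subspace $V\subset\bigoplus_jv_j^\perp$.
\end{notation}

All limits of surfaces are taken as oriented varifolds, under local bounds on area and on $\int|H|^2$. They are integral and carry a current without boundary, whose multiplicity is at most that of the varifold and has the same parity \cite{Allard,White}. If $\int|H|^2\to0$, monotonicity also gives local Hausdorff convergence.

\begin{lemma}\label{Lcone}
A stationary limit in $\R^n$ with density at most two at infinity is a smooth embedded surface, a sum of two oriented planes, or an irreducible flat book. If it is invariant under translations along a line and is asymptotic to an irreducible flat book, it is a translate of that book.
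\end{lemma}
\begin{proof}
Consider first a cone. Away from the vertex, its tangent cones consist of an even number of half-planes. If four occur somewhere, equality in the monotonicity formula makes the cone a flat book. Otherwise the link is one or two great circles. It follows that every point of a general limit has density one or two. If density two occurs the limit is a cone, and if not it is smooth by Allard's theorem. Finally, a smooth minimal surface which is invariant along a line consists of planes.
\end{proof}

Call a small ball \emph{flat} if, in a fixed multiple of it, $\int|H|^2$ is small and the surface is close, after scaling, to a disk of multiplicity one. We use two standard facts about flat balls.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} In a flat ball $\int|A|^2$ is small, and the surface has a conformal parametrization which is uniformly bi-Lipschitz and bounded in $W^{2,2}$ \cite{KLS,BZ}. In particular, $K\,d\sigma$ converges weakly if $\int|H|^2\to0$ and the limit is smooth with multiplicity one.
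\item\label{F2} Suppose the ball has radius $\rho$ and the disk is nearly parallel to page $j$. Let $w=(x-p)^{(j)}$, and suppose $|w|\leq\lambda\rho$ and $|p|+\|H\|_{L^2}\leq C\lambda$ in the larger ball. Then $\int|\nabla w|^2\leq C\lambda^2\rho^2$, and the surface agrees with a Lipschitz graph up to area $C\lambda^2\rho^2$. If $\lambda\to0$, then $w/(\lambda\rho)$ subconverges after scaling, uniformly and in $W^{1,2}$, and the exceptional area is $o(\lambda^2\rho^2)$.
\end{enumerate}
Fact \ref{F2} is Allard's approximation argument \cite{Allard} for the equation $\Delta w=H^{(j)}-2x^{(j)}$. To get the strong convergence, apply the local maximum estimate and Caccioppoli's inequality to the difference between $w/(\lambda\rho)$ and a smooth approximation of its weak limit.

\section{Surfaces near a book}\label{Sbook}

\begin{assumption}
In Sections \ref{Sbook}--\ref{Stower}, the surfaces $\Sigma=\Sigma_k$ have $\Wcal<8\pi$ and converge to an irreducible book $\Bbold$. In particular $\int|H|^2\to0$. We omit the index $k$.
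\end{assumption}

We first adjust the position of $\Sigma$. Under the conformal field with potential $p\cdot x$, the second variation of the area of $\Bbold$ is $4\pi\sum_j\big((p\cdot v_j)^2-|p|^2\big)<0$. Maximizing area near the identity in the group generated by these fields, we move $\Sigma$ by M\"obius maps tending to the identity so that
\begin{equation}\label{Egauge}
\int_\Sigma H\cdot(0,p)=0\qquad\text{for all }p\in\R^{n-1}.
\end{equation}
Next we choose a book near $\Bbold$ whose largest distance from a point of $\Sigma$ is least. After a rotation tending to the identity it has the standard binding, and the integrals in \eqref{Egauge} are $o(\|H\|_{L^2})$. From now on $v_j$ and $Y$ refer to this book, while $\Cbold$ is the flat book corresponding to $\Bbold$. Define
\[
\epsilon^2:=\sup_\Sigma\dist(x,Y)^2+\int_\Sigma\big(|H|^2+|\partial_t^\perp|^2\big),
\]
so that $0<\epsilon\to0$.

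\begin{definition}\label{dgood}
Fix $\eta>0$ small and then $r_0>0$ small. A pair $(t,r)$ is \emph{good} if, for some \emph{center} $p$, the image of $\Sigma$ under $(t',x)\mapsto(t'-t,x-p)/r$ is within $\eta$ of $\Cbold$, in a fixed metric for local convergence. We then set $Q(t,r)=\Sigma\cap\{|t'-t|<r,\ |x-p|<r\}$. Let $\ell\geq\epsilon^2$ be the least number such that all $(t,r)$ with $\ell\leq r\leq r_0$ are good.
\end{definition}

Clearly $\ell\to0$. Near the pages of a good pair, monotonicity keeps the area ratios close to one at all smaller scales. By induction from $r_0$, the centers of neighboring good pairs of size about $r$ therefore differ by a small multiple of $r$. Thus $\Sigma$ consists of a \emph{core} of width $\ell$ and four \emph{wings}. The points at distance about $\rho\geq\ell$ from the core are covered by $O(1/\rho)$ flat balls of radius comparable to $\rho$.

For $\ell\leq r\leq r_0$, define
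\[
\gamma(t,r):=\frac1r\min_p\sup_{Q(t,r)}\dist(x-p,Y),
\]
and let $p(t,r)$ attain the minimum. Because $Q(t,r)$ meets all four wings,
\begin{equation}\label{Ecenters}
|p(t,r)-p(t',r')|\leq Cr\big(\gamma(t,r)+\gamma(t',r')\big)\qquad\text{if }|t-t'|\leq r,\quad r/2\leq r'\leq r .
\end{equation}
Comparison with $p=0$ at scales $r\geq C\epsilon$ shows that $|p(t,r)|\leq C\epsilon$ at every scale.

Given functions $w_j$ on a half-plane or hemisphere with values in $v_j^\perp$, let $\hat w$ be the extension of $w=(w_1,\dots,w_4)$ whose $V$-component is even and whose $V^\perp$-component is odd.

\begin{lemma}\label{Llin}
Let $\lambda\to0$, and suppose that either
\begin{enumerate}[label=\emph{(\roman*)}]
\item $r\to0$, $\epsilon=o(\lambda)$, and $p=p(t_0,r)$ for some $t_0$; or
\item $r=1$, $\epsilon=\lambda$, and $p=0$.
\end{enumerate}
Suppose also that $\ell=o(\lambda r)$ and that $\gamma(t,\rho r)\leq C\lambda(\rho^{-3/4}+\rho^{-1/4})$ for all $t$ and $\ell\leq\rho r\leq r_0$. Then, after scaling by $1/r$, the function $(x-p)^{(j)}/(\lambda r)$ on wing $j$ subconverges locally uniformly to a function $w_j$ which is continuous up to the binding. There $w_j=u(t)^{(j)}$ for some $u(t)\in\R^{n-1}$, and points of $\Sigma$ approaching the binding at $t$ satisfy
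\begin{equation}\label{Ebinding}
\dist\big(x-p-\lambda r\,u(t),Y\big)=o(\lambda r).
\end{equation}
In case \emph{(i)}, $\Delta\hat w=0$ on $\R^2$. In case \emph{(ii)}, $\Lcal\hat w=\hat f$ on $\Sph^2$, where $f_j$ is the weak $L^2$ limit of $H/\epsilon$ on wing $j$.
\end{lemma}
\begin{proof}
Summing \eqref{Ecenters} gives $|p(t,\rho r)-p(t',\ell)|\leq C\lambda r\rho^{1/4}$ for $|t-t'|\leq\rho r$ and $\rho\leq1$. So $(p(t,\ell)-p)/(\lambda r)$ subconverges to a H\"older function $u$, and we obtain \eqref{Ebinding} and the uniform convergence near the binding. Away from the binding, the convergence and the equations follow from \ref{F2}. The $V^\perp$-component of $w$ is continuous and vanishes on the binding, so its odd extension solves the equation.

For the $V$-component, we use
\begin{equation}\label{Eforce}
\int_\Sigma\nabla\Phi\cdot\nabla x=\int_\Sigma\Phi\,(2x-H_x),
\end{equation}
where $H_x$ is the $\R^{n-1}$-component of $H$. In scaled coordinates, we take $\Phi$ to depend only on $t$ near the binding and to be one fixed function of $(t,s_j)$ on each wing, where $s_j=v_j\cdot(x-p)/r$. Divide \eqref{Eforce} by $\lambda r$. The core contributes $O(\ell/\lambda r)=o(1)$. On wing $j$ we separate the terms parallel and orthogonal to $v_j$.

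At scaled distance $\rho\le1$ from the core, the mean square tilt and the relative exceptional area in \ref{F2} are at most $C\min(1,\lambda^2\rho^{-3/2})$. The integral of this over $\rho$ is $O(\lambda^{4/3})$. Hence the parallel terms agree up to $o(1)$ with those of the book, and these cancel because $\sum v_j=0$. In the orthogonal terms, the region within scaled distance $\rho$ of the core contributes $O(\rho^{1/4})$, so they pass to the limit. This says that $\sum_jw_j$ solves the equation with the weak Neumann condition. The $V$-component of $w$ is a linear function of $\sum_jw_j$, which completes the proof.
\end{proof}

\begin{lemma}\label{Lholder}
For all $t$ and $\ell\leq r\leq r_0$, we have $\gamma(t,r)\leq C\omega(r)$, where $\omega(r):=(\ell/r)^{3/4}+\epsilon r^{-1/4}$.
\end{lemma}
\begin{proof}
Otherwise $\sup\gamma/\omega\to\infty$. Choose $(t_0,r)$ attaining half of the supremum, and set $\lambda=\gamma(t_0,r)$. Since $\lambda\leq C\min(1,\epsilon/r)$, we have $\ell/r\to0$ and $r\to0$. Also $\epsilon=o(\lambda)$, $\ell=o(\lambda r)$, and $\gamma(t,\rho r)\leq2\lambda(\rho^{-3/4}+\rho^{-1/4})$.

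The limit of $\Sigma$ at scale $r$ is good at every scale, so it is a cone by Lemma \ref{Lcone}. Letting $\rho\to\infty$ in the last inequality shows that it is a translate of $\Cbold$. Hence $\lambda\to0$, and Lemma \ref{Llin}(i) applies. By \eqref{Ecenters}, the harmonic function $\hat w$ is $O(\rho^{3/4})$ on disks of large radius $\rho$. It is therefore a constant, which lies in $V$. With \eqref{Ebinding} this gives $\gamma(t_0,r)=o(\lambda)$, a contradiction.
\end{proof}

\section{Line tension}\label{Stension}

Let $T=\partial_t$, $N=x\cdot\partial_x$, and $J=|T^\perp|/|T|$. The field $T$ is Killing. If $d$ is the distance to the binding, then $N=\tan d\,\partial_d$. Its covariant derivative has eigenvalue $-\tan^2d$ on $T$, eigenvalue $\sec^2d$ on $\partial_d$, and eigenvalue $1$ otherwise.

Fix a positive $1$-homogeneous function $\varrho(x)$, close to $|x|$, which equals $v_j\cdot x$ near the $j$th ray. Let $\chi=\chi(\varrho)$ be a cutoff equal to $1$ near zero, and put $\tilde\chi=(\varrho\chi)'$. Then
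\begin{equation}\label{EdivN}
\Div_\Sigma(\chi N)=\tilde\chi+\chi\big(|z|^{-2}J^2-|N^\perp|^2\big)-\chi'\langle D\varrho^\perp,N^\perp\rangle .
\end{equation}
For $\phi=\phi(t)$, the field $Z=\phi\tilde\chi T-\phi'\chi N$ has no zeroth order term in its divergence:
\begin{equation}\label{EdivZ}
\begin{aligned}
\Div_\Sigma Z={}&-\phi'\big(\tilde\chi+\chi|z|^{-2}\big)J^2+\phi'\chi|N^\perp|^2+\phi''\chi|z|^{-2}\langle T^\perp,N^\perp\rangle\\
&-\phi\tilde\chi'\langle D\varrho^\perp,T^\perp\rangle+\phi'\chi'\langle D\varrho^\perp,N^\perp\rangle .
\end{aligned}
\end{equation}

Suppose that $Q=Q(t_0,r)$ is centered on the binding, and that $\phi$ is supported in $|t-t_0|<r$ with $|\phi^{(i)}|\leq Cr^{-i}$. Take $\chi$ at scale $r$. We have $|N^\perp|\leq C(\dist(x,Y)+|x|\vartheta)$ and $J\leq C(\dist(x,Y)+\vartheta)$, and the second bound also holds for $|D\varrho^\perp|$ where $\chi'\neq0$. So $\int\Div_\Sigma Z=-\int H\cdot Z$ and Cauchy--Schwarz give
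\begin{equation}\label{Elocal}
\begin{gathered}
\Big|\int_Q\phi'J^2\Big|\leq\frac CrG\big(G+\|J\|_{L^2(Q)}\big),\\
G^2:=r^{-2}\int_Q\big(\dist(x,Y)^2+|x|^2\vartheta^2\big)+r^2\int_Q|H|^2 .
\end{gathered}
\end{equation}
The same computation gives \eqref{Elocal} in Euclidean space.

Fix $\zeta\in C_c^\infty(-\frac12,\frac12)$ which is nonnegative, is positive on $[-\frac14,\frac14]$, and has integral one. Set
\[
m(t,r):=\frac1r\int_{Q(t,r)}\zeta\Big(\frac{t'-t}r\Big)J^2 .
\]

\begin{lemma}\label{Lm}
If $\ell\leq r'\leq r\leq r_0$ and $|t-t'|\leq r/4$, then $m(t,r)\leq C\ell$ and
\[
|m(t,r)-m(t',r')|\leq C\ell\big((\ell/r')^{1/4}+r^{1/4}\big).
\]
\end{lemma}
\begin{proof}
Rotate $\Sph^n$ by an angle $O(\epsilon)$ to bring $(t,p(t,r))$ to the binding. On $Q(t,r)$ this differs from a translation by $O(\epsilon r)$, and it changes $J$ by $O(\epsilon)$. By Lemma \ref{Lholder}, now $\dist(x,Y)\leq Cr\omega(r)$. Using \ref{F2} where $|x|\geq Cr\omega(r)$, and $\vartheta\leq C$ elsewhere, we get $G\leq Cr\omega(r)$.

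Put $\bar m(r)=\sup_tm(t,r)$ and $\delta(r)=\sqrt r\,\omega(r)\leq\sqrt\ell\,((\ell/r)^{1/4}+r^{1/4})$. Then $\int_QJ^2\leq Cr(\bar m+\delta^2)$. For $r'\geq r/2$, apply \eqref{Elocal} with $\phi'$ equal to the difference of the two weights. This gives
\[
|m(t,r)-m(t',r')|\leq C\delta(r)\big(\delta(r)+\sqrt{\bar m(r)}\big),
\]
and the errors from the rotation obey the same bound because $\epsilon\leq\omega$. In particular $\sqrt{\bar m(r')}\leq\sqrt{\bar m(r)}+C\delta(r)$. Since $\bar m(r_0)\leq C\epsilon^2$, summing over dyadic scales proves both claims.
\end{proof}

\begin{definition}
A \emph{tower} is a limit $M\subset\R\times\R^{n-1}$ of the rescalings of $\Sigma$ by $1/\ell$ about points $(t,p(t,\ell))$.
\end{definition}

Towers form a compact family which is invariant under recentering along the core. A tower is stationary, is good at all scales $r\geq1$, and has $\gamma(t,r)\leq Cr^{-3/4}$. Its tangent cone at infinity is therefore $\Cbold$. Its wings are minimal graphs of small slope over domains $\{s\geq s_j(t)\}$, where $s_j$ has small Lipschitz constant. At distance $s$ from the core they satisfy $\vartheta\leq Cs^{-3/4}$ and $|A|\leq Cs^{-7/4}$. By Lemma \ref{Lm} there is a number $\mfrak\geq0$, the \emph{tension} of $M$, such that
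\begin{equation}\label{Etension}
m(t,r)=\mfrak+O(r^{-1/4})\qquad\text{uniformly in $t$ and $M$.}
\end{equation}

\begin{lemma}\label{Lzero}
A tower with $\mfrak=0$ is a translate of $\Cbold$. A tower with $\mfrak>0$ is smooth and connected.
\end{lemma}
\begin{proof}
By Lemma \ref{Lcone}, a singular tower is a translate of $\Cbold$. A smooth disconnected tower would consist of two planes, contrary to irreducibility. It remains to prove that $J\equiv0$ on a smooth tower with $\mfrak=0$.

Suppose not. Then $E(r):=\sup_t\int_{Q(t,r)}J^2$ satisfies $c\leq E(r)\leq Cr^{3/4}$ for large $r$. We can thus choose $r\to\infty$ so that $E(Rr)\leq2R^{7/8}E(r)$ for all $R\geq1$. Write $E=E(r)$, and translate so that $\int_{Q(0,r)}J^2\geq E/2$.

Let $w_j$ be the graph function of wing $j$. Since $\partial_tw_j$ solves the linearized system, and the minimal surface system gives $|D^2w_j|\leq C|D\partial_tw_j|$, on a Whitney square of size $\rho$ we have $\rho^4\sup|D^2w_j|^2\leq C\int J^2$, with the integral taken over the doubled square. Also $Dw_j\to0$ as $s\to\infty$. Hardy's inequality in $s$ now gives
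\[
\int_{|t|<Rr}|Dw_j|^2\leq4\int_{|t|<Rr}(s-s_j)^2|D^2w_j|^2\leq C\sum_{i\geq0}2^{-i}E(C2^iRr)\leq CR^{7/8}E .
\]
Because $E=o(r)$, Lemma \ref{Lcone} shows that for all but a fraction $o(1)$ of the $t$ in $(-Rr,Rr)$, the tower is close to a translate of $\Cbold$ at unit scale. So the distance from $(w_j(t,s_j(t)))_j$ to $V$, which is bounded, tends to zero in measure.

After a translation in $x$ and scaling by $1/r$, the functions $w_j/\sqrt E$ therefore converge weakly in $W^{1,2}_{\mathrm{loc}}$ to harmonic functions with boundary values in $V$. Their sum satisfies the Neumann condition by the Euclidean form of \eqref{Eforce}, divided by $\sqrt E$. Indeed, the region within $\rho r$ of the core contributes $O(\sqrt\rho)$, since $|\nabla t\cdot\nabla x|\leq J$, and the nonlinear terms elsewhere are $O(\sqrt E/r)$. The reflected limit is entire and harmonic, with Dirichlet integral $O(R^{7/8})$. It is thus a constant in $V$, which a further translation makes zero.

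It follows that $G^2=o(E)$ on $Q(0,Rr)$ for each fixed $R$. Here the core lies within $C(r^{1/4}+\sqrt E)$ of the axis, and a tube of that width contributes $O((r^{3/4}+E^{3/2})/r)=o(E)$. By \eqref{Elocal}, the images of $E^{-1}J^2d\sigma$ under $t/r$ converge to a multiple of Lebesgue measure. Its mass on $[-R,R]$ is $O(R^{7/8})$, so it vanishes. This contradicts $\int_{Q(0,r)}J^2\geq E/2$.
\end{proof}

\begin{corollary}\label{Cm}
We have $\ell\leq C\epsilon^2$. On the binding, the limit of $\epsilon^{-2}|T^\perp|^2d\sigma$ is $\psi^2dt$ for a continuous function $\psi\geq0$. Towers based at points converging to $t$ have tension $\psi(t)^2\lim\epsilon^2/\ell$.
\end{corollary}
\begin{proof}
For fixed $r$ we have $m(t,r)\leq C\epsilon^2/r$. If $\ell/\epsilon^2\to\infty$, Lemma \ref{Lm} shows that every tower has zero tension. By Lemma \ref{Lzero} all scales down to $\ell/2$ are then good, contrary to Definition \ref{dgood}. So $\ell\leq C\epsilon^2$, and by Lemma \ref{Lm} the continuous functions $\lim_k\epsilon^{-2}m(\cdot,r)$ converge uniformly as $r\to0$. Their limit is $\psi^2$, and the last claim follows from the same lemma.
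\end{proof}

\section{Towers and their total curvature}\label{Stower}

Let $M\subset\R^n$ be a connected, oriented, embedded minimal surface. In this section $z$ denotes a conformal coordinate, $X(z)$ is the corresponding parametrization, and $\xi=X_z/|X_z|$. The dot product is complex bilinear, and $dd^c=\frac i{2\pi}\partial\bar\partial$. Put
\[
\kappa:=dd^c\log|X_z|^2=-\tfrac1{2\pi}K\,d\sigma\geq0 .
\]
On $M\times M$, away from the diagonal, define
\[
U(y,y'):=\log|\xi(y)\cdot\xi(y')|^2\leq0,\qquad\Omega:=dd^c\log|y-y'|^2 .
\]
The restriction of $\Omega$ to $\{y\}\times M$ is
\[
h_y:=\frac{|(y'-y)^\perp|^2}{\pi|y'-y|^4}\,d\sigma(y').
\]
When $M$ has density two at infinity, the monotonicity formula says that $h_y$ has mass one.

\begin{lemma}\label{Ltwo}
Suppose $U\not\equiv-\infty$. For every symmetric, nonnegative $F\in C^\infty_c(M\times M)$,
\[
\int_{M\times M}U\,dd^cF\wedge\Omega\ \geq\ 2\int_M\Big(F(y,y)-\int_MF(y,\cdot)\,h_y\Big)\kappa(y).
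\]
\end{lemma}
\begin{proof}
Away from the diagonal, $\Omega$ has the smooth potential $\Lambda=\log|y-y'|^2$. Near the diagonal we use $\Lambda=\log(|X(z)-X(z')|^2/|z-z'|^2)$. To check its regularity, write $X(z)-X(z')=2\operatorname{Re}((z-z')P)$, where $P$ is holomorphic and symmetric and $P(z,z)=X_z$. Then $P\cdot P$ is divisible by $(z-z')^2$, and
\[
e^\Lambda=2|P|^2+2\operatorname{Re}\Big(\frac{z-z'}{\bar z-\bar z'}\,P\cdot P\Big).
\]
So $\Lambda$ is $C^{1,1}$, and it equals $\log(2|X_z|^2)$ on the diagonal.

Let $\Gamma$ be the divisor of the holomorphic section
\[
X_z(z)\cdot X_z(z')=-\tfrac12\big(X_z(z)-X_z(z')\big)\cdot\big(X_z(z)-X_z(z')\big).
\]
It contains the diagonal with multiplicity at least two. By Poincar\'e--Lelong, $dd^cU=[\Gamma]-\kappa_1-\kappa_2$, where $\kappa_i$ is pulled back from the $i$th factor. For $F\geq 0$ supported in one chart, mollifying $\Lambda$ and integrating by parts gives
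\[
\int U\,dd^cF\wedge\Omega=\int_\Gamma\Lambda\,dd^cF-\int F\,(\kappa_1+\kappa_2)\wedge\Omega .
\]
Each copy of the diagonal contributes $\int F(y,y)\kappa$.

On the normalization of any other component of $\Gamma$, the map $y-y'$ is harmonic. It is also conformal, since the square of $X_z(z)dz-X_z(z')dz'$ is $-2X_z(z)\cdot X_z(z')\,dz\,dz'=0$. Thus $\Lambda$ is subharmonic there away from isolated points, and hence everywhere by continuity. Such a component contributes a nonnegative amount. A partition of unity and the symmetry of $F$ finish the proof.
\end{proof}

In the rest of this section $M$ is a tower with $\mfrak\geq\mfrak_0>0$, and constants may depend on $\mfrak_0$. By compactness and Lemma \ref{Lzero}, these towers have uniformly bounded geometry, and each point of the core is joined to every wing by a path of bounded length. Divide $M$ into \emph{cells}: Whitney squares of sizes $s\geq1$ on the wings, and pieces of unit size on the core.

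\begin{lemma}\label{Llog}
The mean of $|U|$ over a product of two cells of sizes $s\leq s'$ is at most $Cs^{5/4}$.
\end{lemma}
\begin{proof}
For points on pages $i\neq j$ of $\Cbold$ we have $|\xi\cdot\xi'|=|q_{ij}|/2>0$. So $U$ is bounded on pairs from different wings.

Fix $y'$ on a wing. The function $U(\cdot,y')$ is nonpositive, satisfies $dd^cU\geq-\kappa$, and is bounded on the other wings. The sub-mean value inequality along a bounded chain of disks therefore bounds its mean on all cells near the core. The same argument in the second variable handles two core cells.

On the wing containing $y'$, the function $u=C-\log|X_z\cdot\xi(y')/t_z|^2$ is positive and superharmonic, and it differs from $|U|$ by a bounded amount. Let $\mu$ be its mean on a cell of size $s$. Take polar coordinates $(\rho,\alpha)$ in the domain of the graph, with origin near the core and axis $\alpha=0$ running in the $s$-direction through the cell. The function $\rho^{5/4}(\cos\frac98\alpha+\frac1{100})$ is positive on a sector of opening less than $\pi$, where its Euclidean Laplacian is at least $c\rho^{-3/4}$. For small $\eta$ it is thus subharmonic on the wing, whose domain contains a slightly wider sector.

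The weak Harnack inequality gives $u\geq c\mu$ on the arc $\rho=s$. By comparison, $u\geq c\mu s^{-5/4}$ on a unit disk near the origin. Since the mean of $u$ there is bounded, $\mu\leq Cs^{5/4}$.
\end{proof}

\begin{proposition}\label{Pcount}
Uniformly among towers with $\mfrak\geq\mfrak_0$,
\[
\limsup_{L\to\infty}\frac1L\int_{M\cap\{0\leq t\leq L\}}\kappa\ \leq\ \frac{2\Scal(a,b)}{\pi\mfrak}.
\]
\end{proposition}
\begin{proof}
Let $\Psi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[0,1]$. Set
\[
I:=\int_\R\frac{1-\Psi(\tau^2)}{\tau^2}\,d\tau=-4\int_0^\infty\Psi'(\tau^2)\,d\tau>0 .
\]
For $1\ll r\ll L$, apply Lemma \ref{Ltwo} to $F=\chi(y)\chi(y')\Psi(|y-y'|^2/r^2)$. Here $\chi$ is a cutoff at scale $r$ which equals $1$ on the points with $0\leq t\leq L$ within distance $C_0r$ of the core. We take $C_0$ so large that different wings are more than $r$ apart beyond distance $(C_0-1)r$. The regions near $t=0$ and $t=L$ contribute $O_r(1)$ to both sides. Below, $o(1)$ refers to $r\to\infty$.

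\emph{The right side.} The mass of $\kappa$ beyond distance $s$ from the core is $O(Ls^{-5/2})$, so the region where $\chi$ varies along the wings is negligible. Elsewhere the bracket equals $\int(1-\Psi)h_y\geq0$, because $h_y$ has mass one.

Let $y=(t,x)$ be within $r^{1/4}$ of the core. On $Q(t,Rr)$ we have $\int|(x'-x)^\perp|^2=O_R(r^{5/2})=o(r^3)$. By \eqref{Etension} and the tilt estimate on the wings, $r^{-1}J^2d\sigma$ converges after scaling by $1/r$ to $\mfrak\,d\tau$ on the axis. Since $|(y'-y)^\perp|\geq|t'-t|J-|(x'-x)^\perp|$, we get $r\int(1-\Psi)h_y\geq\mfrak I/\pi-o(1)$. The right side is therefore at least
\begin{equation}\label{Eright}
\frac{2\mfrak I}{\pi r}\int_{0\leq t\leq L}\kappa-o(1)\frac Lr-O_r(1).
\end{equation}

\emph{The left side.} We have $|dd^cF|\leq Cr^{-2}$. Away from the ends, a pair in the support of $dd^cF$ either has $|y-y'|\geq cr$, or lies on one wing at distance comparable to $r$ from the core. In both cases $|\Omega|\leq Cr^{-2}$. By Lemma \ref{Llog}, pairs with a point in the core contribute $O(Lr^{-2})$.

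On a single wing, $|y-y'|^2\Omega$ is quadratic in the angles between the chord and the two tangent planes. This is clear for $h_y$ and $h_{y'}$. The mixed term is a multiple of $\xi(y)\cdot\mathsf R\overline{\xi(y')}$, where $\mathsf R$ is the reflection reversing the chord, and this is a product of nearly proportional null vectors. Hence $|\Omega|\leq Cr^{-2}s^{-3/2}$, where $s$ is the smaller distance to the core. By Lemma \ref{Llog}, these pairs contribute at most $CLr^{-2}\int_1^{Cr}s^{-1/4}ds=O(Lr^{-5/4})$.

On pairs from different wings $U$ is bounded, and dominated convergence applies after scaling. The left side thus equals
\begin{equation}\label{Eleft}
\frac Lr\Big(\sum_{i\neq j}c_{ij}\log\frac{q_{ij}^2}4+o(1)\Big)+O_r(1).
\end{equation}
Here $c_{ij}$ is the integral per unit length of $dd^c\Psi(P)\wedge dd^c\log P$ over the product of pages $i$ and $j$ of $\Cbold$, and now $P=|y-y'|^2$.

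To compute it, use the holomorphic coordinates $t+\sqrt{-1}\,u$ and $t'+\sqrt{-1}\,u'$, where $u=(-1)^is$ and $u'=(-1)^js'$. With $c=(-1)^{i+j}v_i\cdot v_j$, we have $P=(t-t')^2+u^2+u'^2-2cuu'$. The integrand is the exterior derivative of $P^{-1}\Psi'(P)\,d^cP\wedge dd^cP$, and on the face $u=0$,
\[
d^cP\wedge dd^cP=\frac{c-1}{4\pi^2}\,u'\,dt\wedge dt'\wedge du' .
\]
The two faces contribute equally, so Stokes' theorem gives
\[
c_{ij}=\frac{2q_{ij}}{4\pi^2}\int_{\R\times(0,\infty)}\frac{\Psi'(\tau^2+s^2)}{\tau^2+s^2}\,s\,d\tau\,ds=-\frac{q_{ij}I}{4\pi^2}.
\]
By \eqref{Eq}, the sum in \eqref{Eleft} equals $4\Scal I/\pi^2$. Now compare \eqref{Eright} with \eqref{Eleft}, and let first $L\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Proof of the Main Theorem}\label{Sproof}

We begin with the possible limits. For minimizers in $\Sph^3$, compare \cite[Theorem 2.9]{HH}.

\begin{lemma}\label{Llimit}
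A sequence as in Theorem \ref{TMain} subconverges to a sum of two oriented great spheres or to an irreducible book.
\end{lemma}
\begin{proof}
Let $\Sigma_\infty$ be the limit varifold, $\mu$ the limit of $(1+\frac14|H|^2)d\sigma$, and $\nu$ the limit of $|A^\circ|^2d\sigma/(8\pi g)$. The probability measure $\nu$ has barycenter zero, so its support has at least two points. By connectedness and monotonicity, $\Sigma_\infty$ has positive density at each of them. By Lemma \ref{Lcone} that density is one or two.

Suppose it is one at $y$. A small annulus about $y$ is then covered by flat balls for large $k$. By \ref{F1} and the graphical decomposition of \cite{Simon}, we can replace the part of $\Sigma_k$ outside the annulus by a planar end, in stereographic coordinates, at arbitrarily small cost. Inversion produces closed surfaces with genus tending to infinity and energy at most $4\pi+\mu\{y\}+o(1)$. Since $\beta_g^n\to8\pi$ \cite{KLS}, we get $\mu\{y\}\geq4\pi$. As $\Wcal(\Sigma_\infty)\geq4\pi$, this cannot happen at two points.

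So some point has density two, and the Li--Yau inequality forces $\Wcal(\Sigma_\infty)=8\pi$. Then $\mu$ has no atoms, and every point in the support of $\nu$ has density two. By equality in the monotonicity formula, the stereographic image of $\Sigma_\infty$ from one of these points is stationary, with density two at infinity. Lemma \ref{Lcone} shows that it is a pair of planes or a flat book.

The density two set of $\Sigma_\infty$ is therefore a round sphere of dimension $0$, $1$ or $2$. It carries $\nu$, so it is a great sphere, and so is every round two-sphere containing it.
\end{proof}

We return to the setting of Section \ref{Sbook}, with $\psi$ as in Corollary \ref{Cm}.

\begin{lemma}\label{Lenergy}
The function $\psi$ belongs to $W^{1,2}(\Sph^1)$ and has at most one zero, and
\[
\limsup\frac{8\pi-\Wcal(\Sigma)}{\epsilon^2}\leq\int_0^{2\pi}\big(\psi^2-4\psi'^2\big)\,dt .
\]
\end{lemma}
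\begin{proof}
By Lemma \ref{Lholder} and Corollary \ref{Cm}, Lemma \ref{Llin}(ii) applies. Thus $\hat w\in W^{2,2}(\Sph^2)$. Along the binding $w$ and $\partial_tw$ lie in $V$, while $\partial_sw$ lies in $V^\perp$, so
\begin{equation}\label{Ejunction}
\partial_sw\cdot w=\partial_sw\cdot\partial_tw=0 .
\end{equation}
Away from the binding, \ref{F2} gives the $L^2$ limits
\[
\epsilon^{-1}T^\perp\to-\partial_tw_j,\qquad\epsilon^{-1}N^\perp\to w_j-s\partial_sw_j,\qquad\epsilon^{-1}D\varrho^\perp\to-(1-s^2)\partial_sw_j-sw_j .
\]
It also gives $\int_{|x|<\rho}|N^\perp|^2\leq C\epsilon^2\rho$ for fixed $\rho$ and large $k$.

Integrate \eqref{EdivN} and \eqref{EdivZ} with $\chi$ at scale $\rho$, divide by $\epsilon^2$, and let first $k\to\infty$ and then $\rho\to0$. The terms containing $\chi'$ or $\tilde\chi'$ tend to integrals of \eqref{Ejunction}, and so vanish. Let $\mathfrak h$ be the mass on the binding of the limit of $|H|^2d\sigma/(4\epsilon^2)$. From \eqref{EdivZ} we obtain
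\[
\Big|\int\phi'\psi^2dt\Big|\leq\mathfrak h^{1/2}\Big(\int\phi^2\psi^2dt\Big)^{1/2}\qquad\text{for all }\phi .
\]
Hence $\psi\in W^{1,2}$ and $4\int\psi'^2\leq\mathfrak h$.

From \eqref{EdivN} we obtain $\epsilon^{-2}\int_\Sigma\tilde\chi\to-\int\psi^2$. The function $1-\tilde\chi$ vanishes near the binding and has integral $8\pi$ over the book. Expanding its integral over the graphs, as in \cite[Section 3]{KM}, we find
\[
\frac{|\Sigma|-8\pi}{\epsilon^2}\to\sum_j\int\big(\tfrac12|\nabla w_j|^2-|w_j|^2\big)-\int\psi^2 .
\]
Adding the mean curvature and using $\Wcal<8\pi$ gives
\begin{equation}\label{Eliminf}
0\geq\liminf\frac{\Wcal(\Sigma)-8\pi}{\epsilon^2}\geq\frac18\int_{\Sph^2}\Delta\hat w\cdot\Lcal\hat w+\int\big(4\psi'^2-\psi^2\big).
\end{equation}
The first term on the right is nonnegative, and it vanishes only for sums of spherical harmonics of degrees $0$ and $1$. This proves the stated inequality.

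Suppose $\psi$ has two zeros. Wirtinger's inequality on the two arcs between them, together with \eqref{Eliminf}, gives $\psi\equiv0$. Then equality holds throughout \eqref{Eliminf}, so $\epsilon^{-2}\int|H|^2\to\sum_j\int|f_j|^2$ and $\hat w$ has degree at most one. Its constant part is $(p^{(j)})_j$ for some $p$, and $f_j=2p^{(j)}$. By \eqref{Egauge}, $\sum p^{(j)}=0$. Hence $p=0$ and $\int|H|^2=o(\epsilon^2)$.

What remains has the form
\[
w_j=\sqrt{1-s^2}\,(p_1\cos t+p_2\sin t)^{(j)}+s\dot v_j,\qquad\dot v_j\perp v_j,\quad\sum\dot v_j=0 .
\]
The first term comes from a rotation. The second comes from a deformation of the $v_j$, because the constraint $\sum v_j=0$ is regular when they are not all parallel. By Lemma \ref{Llin}, $\Sigma$ therefore lies within $o(\epsilon)$ of some book. Our choice of book then forces $\sup\dist(x,Y)=o(\epsilon)$, so $w=0$. Since $\psi=0$, also $\int|T^\perp|^2=o(\epsilon^2)$. This contradicts the definition of $\epsilon$.
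\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}]
The first claim is Lemma \ref{Llimit}, and the last is Lemma \ref{Lcomp} below. We prove \eqref{EMain}. The adjustments in Section \ref{Sbook} tend to the identity, so the limit $\nu$ of $|A^\circ|^2d\sigma/(8\pi g)$ still has barycenter zero. By \ref{F1} it is supported on the binding.

Let $\mathcal I$ be a closed arc, or the whole binding, on which $\psi>0$. By \ref{F1}, the wings beyond distance $R\ell$ from the core carry total curvature at most $C/(R\ell)$. Divide the rest of $\Sigma$ over $\mathcal I$ into pieces of length $L\ell$. After rescaling, any sequence of these pieces subconverges to part of a smooth tower, and $|A^\circ|^2d\sigma\to4\pi\kappa$ by \ref{F1} and \eqref{Egauss}. Apply Proposition \ref{Pcount} and Corollary \ref{Cm}, and let $L,R\to\infty$. This gives
\begin{equation}\label{Egenus}
\nu(\operatorname{int}\mathcal I)\,\limsup\epsilon^2g\leq\frac{\Scal}\pi\int_{\mathcal I}\psi^{-2}dt .
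\end{equation}

Suppose $\psi$ has a zero. Then $\int(\psi^2-4\psi'^2)\leq0$ by Wirtinger's inequality, so $8\pi-\Wcal=o(\epsilon^2)$. The zero is unique and $\nu$ is not a point mass, so \eqref{Egenus} shows that $\epsilon^2g$ is bounded. Hence $g(8\pi-\Wcal)\to0$.

If $\psi>0$ everywhere, Lemma \ref{Lenergy} and \eqref{Egenus} give
\[
\limsup g(8\pi-\Wcal)\leq\frac\Scal\pi\int_0^{2\pi}\big(\psi^2-4\psi'^2\big)dt\int_0^{2\pi}\psi^{-2}dt .
\]
For every positive $\psi\in W^{1,2}(\Sph^1)$, the product of these two integrals is at most $4\pi^2$ \cite{EHL,ACW}. This proves \eqref{EMain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CVol}]
An irreducible book in $\Sph^3$ is supported on two great spheres meeting at an angle $\theta'$, with $\{a,b\}=\{\cos^2\frac{\theta'}2,\sin^2\frac{\theta'}2\}$. It bounds two opposite lunes, which fill the fraction $\theta'/\pi$ of $\Sph^3$. The surfaces of Lemma \ref{Lcomp} depend continuously on $\theta'$, so they meet the constraint for some $\theta'_g\to\theta$. This gives the upper bound.

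For the lower bound, take a nearly minimizing sequence. The enclosed domains converge to a set filling the fraction $\theta/\pi$, whose boundary is the limit current. A sum of two oriented great spheres bounds a set only if it is zero as a current. So the limit is an irreducible book with angle $\theta$, and \eqref{EMain} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CLawson}]
We have $\Scal(a,b)\leq(a+b)\log2\leq\log2$, with equality only for $a=b=\frac12$, that is, for two orthogonal great spheres in a great $\Sph^3$. Now combine \eqref{EMain} with $\beta^n_g\leq|\xi_{g,1}|$ and \eqref{Elawson}.
\end{proof}

\begin{remark}
Two unit spheres in $\R^3$ meeting at the angle $\theta$ enclose a symmetric difference with isoperimetric ratio $(3s-s^3)^2/8$ in the normalization of \cite{KM}, where $s=\sin\frac\theta2$. By Lemma \ref{Lcomp}, the Canham minimum at this ratio is at most $8\pi-(4\pi\Scal(s^2,1-s^2)+o(1))/g$. It would be interesting to know whether this is sharp for small ratios.
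\end{remark}

\appendix
\section{Comparison surfaces}\label{Scomp}

We bend a Scherk tower around the binding. In $\Sph^3$, constant mean curvature surfaces with the same limits were constructed, and their energy expanded, in \cite{HHTcmc}.

\begin{lemma}\label{Lcomp}
Each irreducible book is the limit of centered, embedded, oriented surfaces $\Sigma_g$ of genus $g$ with
\[
\Wcal(\Sigma_g)=8\pi-\frac{4\pi\Scal(a,b)}{g+1}+O(g^{-2}).
\]
They depend continuously on the book, and the estimate is locally uniform.
\end{lemma}
\begin{proof}
Let $(\zeta_2,\zeta_3,\zeta_4)=(b,0,-a)$. On the complement of these points in $\C$, define
\[
t=\sum_{j=2}^4(-1)^j\arg(\zeta-\zeta_j),\qquad x=-\sum_{j=2}^4v_j\log|\zeta-\zeta_j| .
\]
This harmonic map into $(\R/2\pi\mathbb Z)\times\R^{n-1}$ is conformal, since \eqref{Eq} gives $\sum_{i,j}q_{ij}/((\zeta-\zeta_i)(\zeta-\zeta_j))=0$. Its four ends, the first at $\zeta=\infty$, converge exponentially to translates of the oriented pages of $\Cbold$. Its lift to $\R^n$ has density two at infinity and is not a cone, so it is embedded by monotonicity. Green's formula gives, over one period,
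\[
2\int J^2=\int\big(|\nabla x|^2-|\nabla t|^2\big)=-2\pi\sum_{i\neq j}q_{ij}\log|\zeta_i-\zeta_j|=8\pi\Scal(a,b).
\]

Scale the lift by $\tau=1/(g+1)$. On $\frac14\leq|x|\leq\frac12$, interpolate between its ends and the pages of $\Cbold$. Map the part with $|x|\leq1$ into $\Sph^n$ by $(t,x)\mapsto(\sqrt{1-|x|^2}e^{it},x)$. The image $\Sigma$ is a cyclic cover of the sphere of degree $g+1$, totally branched at four points, so it has genus $g$.

On $\Sigma$, each of $\dist(x,Y)$, $|x|\vartheta$ and $|x|^2|A|$ is $O(\tau)$. The metric is Euclidean up to $O(|x|^2)$ and the pages are totally geodesic, so $|H|+|N^\perp|+|x|J=O(\tau)$. Integrate \eqref{EdivN} with $\chi=1$ on $|x|\leq\frac12$. Since $\Sigma$ is the book wherever $\chi\neq1$, we get
\[
|\Sigma|-8\pi=-\int_{|x|\leq1/2}J^2+O(\tau^2)=-4\pi\Scal\tau+O(\tau^2).
\]
Finally, the normalized curvature measure of $\Sigma$ tends to the uniform measure on the binding. The centering maps, which depend continuously on that measure \cite{DE}, therefore tend to the identity.
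\end{proof}

\end{document}
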